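\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}

\title{Unavoidable order-size pairs in graphs -- positive forcing density is common}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forcing density $\sigma_2(m,f)$ is the upper limit, as $n\to\infty$, of the proportion of integers $e\le\binom n2$ such that all graphs of order $n$ and size $e$ have an induced subgraph of order $m$ and size $f$. Erd\H{o}s, F\"uredi, Rothschild and S\'os introduced this parameter. They obtained pairs of positive forcing density from a system of Diophantine equations, and claimed that almost all pairs have forcing density zero. We disprove this claim: for every large $m$, between $11.6\%$ and $11.9\%$ of all values of $f$ satisfy $\sigma_2(m,f)>0$. Outside an explicit set containing less than $0.3\%$ of the pairs, we determine which pairs have positive forcing density, up to $o(m^2)$ values of $f$.
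\end{abstract}

\section{Introduction}

Tur\'an's theorem tells us which numbers of edges force a clique on $m$ vertices. Erd\H{o}s, F\"uredi, Rothschild and S\'os~\cite{EFRS} asked the same question for induced subgraphs of which only the order and the size are prescribed. An $r$-graph \emph{induces} $(m,f)$ if some $m$ of its vertices span exactly $f$ edges, and is \emph{$(m,f)$-free} otherwise. The notation $(n,e)\to_r(m,f)$ means that no $r$-graph of order $n$ and size $e$ is $(m,f)$-free, and
\[
\sigma_r(m,f)=\limsup_{n\to\infty}\frac{|\{e:(n,e)\to_r(m,f)\}|}{\binom nr}
\]
is called the \emph{forcing density}. The basic problem is to decide for which pairs it is positive. Throughout, we put $M=\binom m2$. Taking complements gives $\sigma_2(m,f)=\sigma_2(m,M-f)$.

Exactly five pairs have $\sigma_2(m,f)=1$, see~\cite{EFRS}, and He, Ma and Zhao~\cite{HMZ} proved that all others have $\sigma_2(m,f)\le\frac12$. It is also shown in~\cite{EFRS} that $\sigma_2(m,f)>0$ if
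\begin{equation}\label{dioph}
f=\binom a2=M-\binom b2=c(m-c)
\end{equation}
for some positive integers $a,b,c$. To our knowledge, all previously known infinite families of pairs with $0<f<M$ and positive forcing density satisfy~\eqref{dioph}, which allows at most $m$ values of $f$ for each $m$. As recorded by Weber~\cite{W}, it is claimed in~\cite{EFRS} that almost all pairs have forcing density zero. Axenovich and Weber~\cite{AW} found infinitely many pairs that, for large $n$, are not forced by any $e$.

For $r\ge3$ the corresponding claim is true~\cite{W}. Axenovich, Balogh, Clemen and Weber~\cite{ABCW} proved that for $r=3$ a cubic analogue of~\eqref{dioph} is even necessary for a non-trivial pair to have positive forcing density. They also proved $\sigma_3(6,10)>0$ and conjectured that there is no other non-trivial example. We show that for graphs no Diophantine coincidence is needed, and that the claim is false. Let $\psi(\varphi)=\min\{1,\varphi^{-1/2}-1\}$.

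\begin{theo}\label{count}
For every sufficiently large $m$,
\[
0.116\binom m2\le|\{f:\sigma_2(m,f)>0\}|\le0.119\binom m2 .
\]
Moreover, for every interval $J\subseteq[0,\frac19]\cup[\frac14,\frac34]\cup[\frac89,1]$,
\[
|\{f: f/M\in J,\ \sigma_2(m,f)>0\}|=\Big(\int_J\psi(\varphi)\psi(1-\varphi)\,d\varphi+o(1)\Big)M .
\]
\end{theo}

This follows from a criterion for positivity, stated in terms of the amounts by which~\eqref{dioph} fails. For $0<f\le M/2$ write
\begin{equation}\label{offsets}
f=\binom a2+j_1,\qquad M-f=\binom b2+j_2,\qquad f=c(m-c)+j_3,
\end{equation}
where the integers $a$, $b$ and $c\le m/2$ are as large as possible subject to $j_1,j_2,j_3\ge0$. We call the pairs $(m,f)$ and $(m,M-f)$
\begin{itemize}
\item \emph{admissible} if $j_1<m-a$ and $j_2<m-b$,
\item \emph{borderline} if $j_1>\frac{m-a}2$ and $\frac{m-c}2<j_3<m-4c$.
\end{itemize}
By considering the disjoint union of a clique and a graph of large girth, Erd\H{o}s, F\"uredi, Rothschild and S\'os showed that $\sigma_2(m,f)=0$ if $(m,f)$ is not admissible; see also~\cite[Lemma~2.1]{HMZ}. Our main result is a converse.

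\begin{theo}\label{main}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all sufficiently large $m$. With at most $\varepsilon m^2$ exceptions, every admissible pair $(m,f)$ that is not borderline satisfies $\sigma_2(m,f)\ge\delta$.
\end{theo}

Less than $0.3\%$ of all pairs are both admissible and borderline. A new construction shows that the theorem would be false without excluding them.

\begin{theo}\label{border}
There are $\Omega(m^2)$ values of $f$ for which $(m,f)$ is admissible and $\sigma_2(m,f)=0$.
\end{theo}

Section~\ref{sec:main} contains the proof of Theorem~\ref{main}, and Section~\ref{sec:other} the proofs of Theorems~\ref{count} and~\ref{border}. Open problems are collected in Section~\ref{sec:concl}. One number theoretic lemma is proved in the appendix.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{Proof idea}

We choose $n\equiv m$ and $e\equiv f$ modulo a large constant and consider an $(m,f)$-free graph $G$ of order $n$ and size $e$. As in~\cite{ABCW}, Ramsey's theorem provides large blow-ups inside $G$. The size of a blow-up of given order is a quadratic polynomial in the part sizes, and we argue according to its rank.

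If the rank is at least three, congruences are the only obstruction to representing almost all $f$, and $G$ itself shows that they are solvable. If the rank is two, the values of the polynomial have gaps $O(\sqrt m)$. Then $G$ must be very rigid in order to miss $f$, and such graphs have only $o(n^2)$ different sizes. If the rank is one, $G$ is a sparse perturbation of a clique with isolated vertices, of its complement, or of a complete bipartite graph. We choose $e$ so that any perturbation that reaches $e$ on $n$ vertices also reaches $f$ on $m$ vertices.

\subsection{Definitions and notations}

A statement holds for \emph{almost all} $f$ if it fails for $o(m^2)$ values of $f$ as $m\to\infty$. Cliques and independent sets are called \emph{homogeneous}. Two vertices are \emph{twins} if every other vertex is adjacent to both or to neither. This is an equivalence relation, and its classes are homogeneous.

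A \emph{pattern} of order $k$ is a symmetric $k\times k$ matrix $H$ with entries in $\{0,1\}$. Its principal submatrices $H_I$ are its \emph{subpatterns}. The \emph{blow-up} $H[x]$ has disjoint parts of sizes $x_1,\dots,x_k$, and two distinct vertices from parts $i$ and $l$, possibly with $i=l$, are adjacent if and only if $H_{il}=1$. We write $H[N]$ if all parts have size $N$. Copies of blow-ups are always induced. The \emph{range} of $H$ is the interval $\{\xi^TH\xi:\xi\ge0,\ \sum\xi_i=1\}$, and we say that $f$ is in the range if $f/M$ is.

Let $V=\{v\in\R^k:\sum v_i=0\}$, and let $V_I$ consist of the vectors of $V$ supported on $I$. The \emph{rank} of $H$ is the rank of the bilinear form $u^THv$ on $V$. We call $H$ \emph{non-degenerate} if its rank is $k-1$. In that case its rows are distinct.

An \emph{attachment} to a blow-up is a graph $W$ on additional vertices, each of which is joined to all or none of each part. If $w_i$ of them are joined to part $i$, the total number of edges is
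\[
P_{H,W}(x)=\tfrac12x^THx-\tfrac12\sum H_{ii}x_i+\sum w_ix_i+e(W).
\]
We say that $(H,W)$ \emph{represents} $f$ if $P_{H,W}(x)=f$ for some $x\in\Z_{\ge0}^k$ with $\sum x_i=m-|W|$. Representation over the $\ell$-adic integers $\Z_\ell$ is defined in the same way, with $x\in\Z_\ell^k$. We omit $W$ if it is empty.

Eliminating $x_1$ turns $2P_{H,W}$ into a polynomial $F$ in $z=(x_2,\dots,x_k)$ with integer coefficients. Its quadratic part is $q(z)=z^TBz$, where $B_{il}=H_{il}-H_{i1}-H_{1l}+H_{11}$. If $H$ is non-degenerate, then $\det B\ne0$ and
\begin{equation}\label{square}
F(z)=q(z-z^*)+F^*,\qquad\text{where } 2(\det B)z^*\in\Z^{k-1}.
\end{equation}

An \emph{$L$-switch} for a copy of a blow-up in a graph $G$ is a sequence of attachments $W_0,\dots,W_L$ induced in $G$ such that $e(W_j)=e(W_0)+j$, all $W_j$ have the same order, which is at most $2L$, and all have the same numbers $w_i$. We put $L_m=\lfloor m^{2/3}\rfloor$.

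A \emph{ladder} of length $L$ consists of disjoint homogeneous sets $\{u_1,\dots,u_L\}$ and $\{v_1,\dots,v_L\}$, its \emph{sides}, such that the edges $u_iv_j$ are exactly those with $i=j$, or those with $i\ne j$, or those with $i\le j$. A graph is \emph{$C$-simple} if it is a blow-up of a non-degenerate pattern of order $2$ or $3$ with an attachment of order at most $C$.

Let $\Pi_1$ and $\Pi_2$ be the adjacency matrices of the path $1234$ with loops at $1,4$ and at $2,3$, respectively. The three expressions in~\eqref{offsets} correspond to the non-degenerate patterns
\[
H_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad H_2=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad H_3=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Put $\rho_i(m,f)=j_i/m$, and define $\rho_i(n,e)$ in the same way. For $0<p<\frac12$ define functions of $p$ by
\[
\alpha_1=\sqrt p,\qquad\alpha_2=\sqrt{1-p},\qquad\alpha_3=\tfrac12\big(1-\sqrt{1-2p}\big),
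\]
\[
(g_i,\omega_i)=(\alpha_i,1-\alpha_i)\quad\text{for }i=1,2,\qquad(g_3,\omega_3)=(1-2\alpha_3,\alpha_3).
\]
In an $n$-vertex blow-up of $H_i$ of density $p$, the first part (for $i=3$, the smaller part) has about $\alpha_in$ vertices, and moving one vertex between the parts changes the size by about $g_in$.

\subsection{Lemmas}

\begin{lemma}\label{equi}
Fix $Q$. Let $e$ run through a residue class modulo $Q$, with $0<p=e/\binom n2<\frac12$. As $n\to\infty$, the points $\big(p,(\rho_i(n,e)/g_i(p))_{i\le3}\big)$ become uniformly distributed in $[0,\frac12]\times[0,1]^3$.
\end{lemma}
\begin{proof}
Restrict $p$ to a compact subinterval of $(0,\frac12)$. Define positive reals $\theta_i(e)$ by $\binom{\theta_1}2=\binom n2-\binom{\theta_2}2=\theta_3(n-\theta_3)=e$ and $\theta_3<n/2$. Then $\rho_i/g_i$ is the fractional part of $\theta_i$, up to $O(1/n)$. Also
\[
n\theta'(e)=(1/g_1,-1/g_2,1/g_3)+O(1/n),\qquad\theta''(e)=O(n^{-3}).
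\]
Let $h\in\Z^3\setminus\{0\}$. The analytic function $h_1/g_1-h_2/g_2+h_3/g_3$ is not identically zero, since its terms have different singularities. Away from its finitely many zeros, $h\cdot\theta$ is within $o(1)$ of a linear function with slope of order $1/n$ on any $n^{5/4}$ consecutive terms. The sum of $\exp(2\pi i\,h\cdot\theta)$ over these terms is therefore $o(n^{5/4})$, and Weyl's criterion applies.
\end{proof}

\begin{lemma}\label{rank}
Let $H$ be a pattern.
\begin{itemize}
\item[(a)] A non-degenerate subpattern of smaller rank than $H$ can be extended by one or two indices to a non-degenerate subpattern.
\item[(b)] If $H$ has rank at most $1$, it has at most two distinct rows. If $H$ has rank $2$ and at least four distinct rows, it contains $\Pi_1$ or $\Pi_2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Assume that the subpattern contains the index $1$. The Schur complement of its block in $B$ is a non-zero symmetric matrix, so it has a non-singular principal submatrix of order $1$ or $2$.

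(b) Two rows of a pattern that differ by a constant vector are equal, since a symmetric matrix cannot have both a row of zeros and a row of ones. By (a) there is a non-degenerate $H_I$ of the same rank as $H$, and $V$ is the sum of $V_I$ and the radical of the form. Hence two rows that agree on $I$ differ by a constant vector and are equal.

Suppose that $|I|\le3$ and that $H$ has more than $|I|$ distinct rows. Adding one index to $I$ gives a degenerate $H_J$ with distinct rows. So there is $0\ne v\in V_J$ with $H_Jv=\lambda\mathbf1$. Viewed as subsets of $J$, all rows have $v$-weight $\lambda$. By the first remark, $v$ has at least three non-zero entries.

Suppose that the support $S$ of $v$ has size $3$. At most two subsets of $S$ have weight $\lambda$. Indeed, for $\lambda=0$ these are $\emptyset$ and $S$, and for $\lambda\ne0$ three such subsets would make all three entries equal to $\pm\lambda$. Thus two rows of $H_S$ agree. This gives a second radical vector in $V_S$, so the form vanishes on $V_S$ and all three rows of $H_S$ agree. As $|J|\le4$, two rows of $H_J$ agree, a contradiction. So $|J|=4$ and $v$ has no zero entry.

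Let $\lambda=0$. Every row is $\emptyset$, $J$ or a pair. If row $i$ were empty, the other rows would be the three pairs in $J\setminus\{i\}$, and $v$ would vanish there. By complementation, no row is $J$ either. Hence $H_J$ is a union of cycles and of paths with loops at both ends. Since its rows are distinct, it is $\Pi_1$.

Otherwise scale so that $\lambda=1$. Let $J_\pm=\{i:v_i=\pm1\}$, and let $u=4-|J_+|-|J_-|$. A row is $\{i\}$ with $i\in J_+$, or $J\setminus\{i\}$ with $i\in J_-$, or a pair of weight $1$. So there are at least $u$ pairs of weight $1$. They avoid $J_+$ and contain $J_-$, and no two are complementary, so $u\le3$. If $u\in\{2,3\}$, this forces $v$ to be a permutation of $(1,\frac12,\frac12,\frac12)$, $(-1,2,2,2)$ or $(1,-1,2,2)$, none of which has sum zero. If $u=1$, then $v$ is a permutation of $\pm(1,1,1,-3)$ and no pair has weight $1$. Thus $|J_+|=|J_-|=2$, and the rows are the two singletons and the two triples listed above. By symmetry the triples are the rows indexed by $J_+$, and $H_J$ is $\Pi_2$.
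\end{proof}

\begin{lemma}\label{ladder}
For every $L$ there is $T(L)$ such that every graph with more than $T(L)$ twin classes contains a ladder of length $L$. If a ladder of length $2L$ is disjoint from a copy of a blow-up, and each side is joined completely or not at all to each part, then the ladder contains an $L$-switch.
\end{lemma}
\begin{proof}
Balogh and Bollob\'as~\cite{BB} proved that, for every $N$, a $0/1$ matrix with sufficiently many distinct rows has an $N\times N$ submatrix which, after permuting rows and columns, has its ones exactly where $i=j$, where $i\ne j$, or where $i\le j$. By Ramsey's theorem we find a large homogeneous set of pairwise non-twin vertices. Their neighborhoods outside this set are distinct. Apply the cited theorem to these neighborhoods, and then Ramsey's theorem to the selected columns. This gives a ladder.

For the switch we take $L$ vertices from each side. In the first two kinds of ladder, let the two index sets share $0,1,\dots,L$ elements. In the third kind use complementary index sets. Exchanging two consecutive indices between the sets changes the number of edges by one, so all numbers from $0$ to $L^2$ of edges between the sides occur.
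\end{proof}

The next proof adapts the argument of Bambah and Chowla~\cite{BC} on gaps between sums of two squares.

\begin{lemma}\label{gaps}
Let $H$ be non-degenerate of order at least $3$. For almost all $f$ in its range and every attachment $W$ with $|W|\le2L_m$, the pair $(H,W)$ represents an integer in $[f-L_m,f]$ with all $x_i\ge L_m$. In particular, in an $(m,f)$-free graph no copy of $H[m]$ has an $L_m$-switch.
\end{lemma}
\begin{proof}
In~\eqref{square} we have $z^*=m\zeta+o(m)$ and $F^*=\varphi^*m^2+o(m^2)$, where $\zeta$ and $\varphi^*$ depend only on $H$. By compactness it suffices to treat sequences with $f/M\to\varphi$, where $\varphi\ne\varphi^*$ is an interior point of the range.

There is $\xi$ in the open simplex $\{\xi_i>0,\ \sum_{i\ge2}\xi_i<1\}$ with $q(\xi-\zeta)=\varphi-\varphi^*\ne0$. Moving $\xi$ slightly along this quadric, we may assume that $\xi-\zeta=\lambda u$ for an integer vector $u$. The $B$-orthogonal complement of $u$ is non-degenerate, so it contains an integer vector $v$ with $q(v)\ne0$. If $z_0$ is a lattice point nearest to $z^*$, then
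\[
F(z_0+iu+jv)=F(z_0)+q(u)i^2+\beta i+q(v)j^2+\beta'j,\qquad\beta,\beta'=O(1).
\]
Choose $i=\lambda m+o(m)$ so that $R=2f-L_m-F(z_0+iu)$ is $O(m)$ and has the sign of $q(v)$. Taking $j=\lfloor\sqrt{R/q(v)}\rfloor$, we get $F=2f-L_m+O(\sqrt m)$ at a lattice point $m\xi+o(m)$.
\end{proof}

\begin{lemma}\label{paths}
Both $\Pi_1$ and $\Pi_2$ represent almost all $f\le M/2$.
\end{lemma}
\begin{proof}
The first three indices of $\Pi_1$ form a non-degenerate pattern with range $[0,1]$. Apply Lemma~\ref{gaps} with a fourth part of size $L_m$ as the attachment. Adding $(-1,1,1,-1)$ to $x$ increases $P_{\Pi_1}(x)$ by exactly one, and this can be done $L_m$ times.

For $\Pi_2$ put $s=x_2+x_3$, $u=x_1-x_4$ and $v=x_2-x_3$. Then $2P_{\Pi_2}(x)=s(m-1)+uv$. The only restrictions are $|u|\le m-s$, $|v|\le s$, and $u\equiv m-s$, $v\equiv s\pmod2$. Write $2f=s(m-1)+w$ with $s$ odd and $0\le w<2(m-1)$, so that $s\le m/2$. Only $o(m)$ integers below $2m$ have no prime factor in $[5,\sqrt m]$. Hence for almost all $f$ the number $w$ has a prime factor $v$ with $5\le v\le s$. Then $u=w/v$ satisfies the restrictions.
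\end{proof}

We prove the following lemma in the appendix by the circle method. A mean square argument of this kind was used in~\cite{HMZ} for unions of five cliques.

\begin{lemma}\label{local}
Let $H$ be non-degenerate of order at least $4$, let $\cP$ be the set of primes dividing $2\det B$, and let $W$ be a fixed attachment. For almost all $f$ in the range of $H$, if $(H,W)$ represents $f$ over $\Z_\ell$ for every $\ell\in\cP$, then it represents $f$.
\end{lemma}

In the next lemma it is essential that $Q$ does not depend on the attachment.

\begin{lemma}\label{transfer}
Let $H_0$ be non-degenerate of order $k\ge4$ and let $\eta>0$. There is $Q$ such that, for large $m$, all but $\eta m^2$ integers $f$ in the range of $H_0$ have the following property. If $G$ is a blow-up of $H_0$ with parts of size at least $2m$ and an arbitrary attachment, and $|V(G)|\equiv m$ and $e(G)\equiv f\pmod Q$, then $G$ induces $(m,f)$.
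\end{lemma}
\begin{proof}
\emph{Many twin classes.} Let $\cP$ be as in Lemma~\ref{local} and put $L=\prod_{\ell\in\cP}\ell^5$. Choose an entry $B_{il}\ne0$. For any attachment $W$, the values of $\partial F/\partial z_i$ at $0$ and at the $l$th unit vector differ by $\pm2$ or $\pm4$, so for each $\ell$ one of them is not divisible by $\ell^3$. By Hensel's lemma, $(H_0,W)$ represents over $\Z_\ell$ a full residue class modulo $\ell^5$. Apply Lemma~\ref{local} to the finitely many $W$ of order at most $2L$. We find that, for almost all $f$, each of these pairs $(H_0,W)$ represents an integer in $[f-L,f]$.

Let $T=T(2L\cdot4^k)$, and suppose that $G$ has more than $T$ twin classes. Take a ladder of length $2L\cdot4^k$ and remove its vertices from the parts. Each of these vertices is joined to all or none of each part. The pigeonhole principle and Lemma~\ref{ladder} give an $L$-switch, so $G$ induces $(m,f)$.

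\emph{Few twin classes.} Otherwise $G$ is a blow-up of a pattern $H$ of order at most $T+k$, with $H_I=H_0$ on the given parts. There are finitely many such $H$, so after decreasing $\eta$ we may fix one. Let $\Omega=\prod_{\ell\in\cP}\Z_\ell$. For a vector $s$ of non-negative integers indexed by $I^c$, let
\[
R_s=\Big\{\Big(\sum x_i,\ P_H(x)\Big):\ x_i\in\Omega\text{ for }i\in I,\ \ x|_{I^c}=s\Big\}\subseteq\Omega^2 .
\]
A \emph{cell} is a product of two residue classes of $\Omega$. Call a cell $U$ \emph{stable} if there is a finite, possibly empty, set $S$ such that $U\subseteq R_{s'}$ for all $s'\in S$, and every $s$ with $R_s\cap U\ne\emptyset$ satisfies $s\ge s'$ coordinatewise for some $s'\in S$.

We claim that for every $\mu\in\Omega$ and almost every $y\in\Omega$, with respect to Haar measure, $(\mu,y)$ lies in a stable cell. Consider an affine space over $\mathbb Q_\ell$ given by $\sum x_i=\mu_\ell$ and by prescribing non-negative integer values for some of the coordinates in $I^c$. On it the quadratic polynomial $P_H$ has at most one critical value. There are countably many such spaces, so we may assume that no component $y_\ell$ is one of these critical values.

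By the implicit function theorem, every $R_s$ that contains $(\mu,y)$ then contains a neighborhood of it. Let $S$ be the set of minimal such $s$, which is finite by Dickson's lemma. Suppose that no cell around $(\mu,y)$ is stable. Then there are vectors $s^{(j)}$, none above an element of $S$, and points $x^{(j)}$ extending them with $(\sum x_i^{(j)},P_H(x^{(j)}))\to(\mu,y)$. Pass to a subsequence on which $x^{(j)}$ converges to some $x$, and each coordinate of $s^{(j)}$ is constant or tends to infinity.

Keep the constant coordinates and the coordinate sum fixed. For each $\ell$, the solutions of $P_H=y_\ell$ near $x$ form a manifold of codimension one. The gradient along $V_I$ vanishes only on an affine subspace of codimension $k-1\ge3$. So we may move $x$ within the manifold to make this gradient non-zero for each $\ell$. By the implicit function theorem we can now replace the non-constant coordinates in $I^c$ by non-negative integers close to them in $\Omega$, and adjust the coordinates in $I$. This gives $s$ with $(\mu,y)\in R_s$ and $s\le s^{(j)}$ for large $j$. That is a contradiction, and the claim follows.

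For each $\mu$, finitely many stable cells cover $\{\mu\}\times\Omega$ up to measure $\eta$, and the same cells do so for all nearby $\mu$. By compactness one finite family of cells works for all $\mu$. Let $Q$ be a common modulus of these cells. For all but $\eta M+O(1)$ values of $f$, the pair $(m,f)$ lies in one of them, and then so does $(|V(G)|,e(G))$. Hence the part sizes of $G$ outside $I$ dominate some $s'$ from a fixed finite set with $(m,f)\in R_{s'}$. Lemma~\ref{local}, applied to the attachments given by these $s'$, completes the proof.
\end{proof}

\begin{lemma}\label{simple}
For fixed $C$, the $C$-simple graphs of order $n$ have $o(n^2)$ different sizes.
\end{lemma}
\begin{proof}
There are finitely many choices of $H$ and $W$. Order $2$ gives $O(n)$ sizes. For order $3$, by~\eqref{square} it suffices to count the values of a non-degenerate binary form $q$ at integer vectors of length $O(n)$.

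If the discriminant is not a square, every odd prime modulo which it is a non-residue divides each non-zero value to an even power. The reciprocals of these primes have divergent sum, so the values have density zero. If the discriminant is a square, a multiple of $q$ is a product of two integral linear forms. We then use the theorem of Erd\H{o}s~\cite{E} that there are $o(N^2)$ distinct products of two positive integers up to $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We choose a small $\eta>0$, a large integer $K\ge10/\eta$, a small $\gamma<\eta/100$ and a small $\delta_0$, in this order, and then let $m$ be large. The constants in $O_K(\cdot)$ depend only on $\eta$ and $K$.

\medskip\noindent\textbf{Choice of $f$.}
Let $(m,f)$ be admissible and not borderline. By symmetry assume $\varphi=f/M\le\frac12$. Write $\rho_i=\rho_i(m,f)$, and let $\alpha_i,g_i,\omega_i$ denote the values at $\varphi$. We require the following for $i=1,2,3$.
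\begin{itemize}
\item[(F1)] $\varphi$ has distance at least $\eta$ from $0$ and from $\frac12,\frac13,\frac14,\dots$.
\item[(F2)] $\rho_i$ has distance at least $\eta$ from $0$, $g_i$, $1-\alpha_i$, $\frac12(1-\alpha_i)$ and $1-4\alpha_i$.
\item[(F3)] The points $0,\omega_i,\dots,K\omega_i$ meet every arc of length $\eta/10$ in $\R/g_i\Z$.
\item[(F4)] In $\R/g_i\Z$, the point $\rho_i$ has distance at least $\gamma$ from $\lambda\alpha_i+\lambda'(1-\alpha_i)$, for all rationals $\lambda,\lambda'\in[-3K,3K]$ with denominators at most $K$.
\item[(F5)] The conclusion of Lemma~\ref{paths} holds for $f$. So do those of Lemmas~\ref{gaps} and~\ref{transfer}, with a common $Q=Q(\eta)$, for all applicable patterns of order at most $1/\eta+5$ whose range contains $\varphi$.
\end{itemize}
By Lemma~\ref{equi}, (F1) and (F2) exclude $O(\sqrt\eta\,m^2)$ values of $f$. The ratio $\omega_i/g_i$ is continuous and strictly monotone in $\varphi$, and near any point where it is irrational (F3) holds for large $K$. Hence (F3) excludes at most $\eta m^2$ values if $K$ is large. The same is true of (F4) if $\gamma$ is small, and of (F5) for suitable $Q$. For small $\eta$ we have excluded fewer than $\varepsilon m^2/2$ values in total.

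\medskip\noindent\textbf{Choice of $e$.}
Define a density $p_0$ and numbers $r_1,r_2,r_3$ as follows.
\begin{itemize}
\item[(I)] If $\rho_1>\frac12(1-\alpha_1)$, let $p_0=\varphi$ and $r_i=\rho_i$.
\item[(II)] Otherwise let $p_0=K^{-6}$, $r_1=\frac{g_1(p_0)}{2K}$, $r_2=\frac1{2K}$ and $r_3=1-\frac1{2K}$.
\end{itemize}
For $n\equiv m\pmod Q$, let $E_n$ be the set of all $e\equiv f\pmod Q$ such that
\[
\Big|\,e\Big/\binom n2-p_0\Big|\le\delta_0\qquad\text{and}\qquad|\rho_i(n,e)-r_i|\le\delta_0\quad\text{for }i=1,2,3.
\]
By Lemma~\ref{equi}, $|E_n|\ge\delta\binom n2$ for large $n$, where $\delta=\delta_0^4/Q$. We show that for some $C=C(m,f)$ and all large $n$, every $(m,f)$-free graph of order $n$ with size in $E_n$ is $C$-simple. Lemma~\ref{simple} then gives $\sigma_2(m,f)\ge\delta$.

Suppose not. Then there is a sequence of $(m,f)$-free graphs $G$ of order $n\to\infty$ and size $e\in E_n$ in which, for each $C$, only finitely many terms are $C$-simple. From now on $m$ is fixed, and we pass to subsequences freely. A quantity is \emph{large} if it tends to infinity along the sequence. By diagonalization we may assume that each quantity we consider is large or bounded. A pattern $H$ \emph{occurs} if $G$ contains $H[N]$ with $N$ large. By the bipartite Ramsey theorem, any two occurring patterns are subpatterns of a common occurring pattern.

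Let $t=\lfloor1/\varphi\rfloor\ge2$. The density of $G$ is bounded away from $0$, and is less than $1/t-\eta/2$. If $G$ has a large clique and a large independent set, then $H_1$ or $H_2$ occurs. If it has no large clique, then $H_3$ occurs, by the theorems of K\H{o}v\'ari--S\'os--Tur\'an and Ramsey. If it has no large independent set, the Erd\H{o}s--Stone theorem applied to the complement and Ramsey's theorem show that the identity matrix of order $t+1$ occurs. This matrix has range $[\frac1{t+1},1]$. In each case we have found an occurring non-degenerate pattern whose range contains $\varphi$. We call it the \emph{base}.

\medskip\noindent\textbf{Case 1: A pattern of rank at least $2$ occurs.}

By Lemma~\ref{rank}(a), the base extends to an occurring non-degenerate pattern $H_0$ of order between $3$ and $t+5$. We choose its order to be at least $4$ if some pattern of rank at least $3$ occurs. By Lemma~\ref{gaps}, no copy of $H_0[m]$ has an $L_m$-switch.

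Suppose that the number of twin classes is large, and fix a copy of $H_0[4m]$. By Lemma~\ref{ladder} and the pigeonhole principle, there is a ladder of length $2L_m$, disjoint from the copy, in which vertices on the same side have the same neighbors in the copy. Shrinking each part to $m$ vertices, we obtain an $L_m$-switch, a contradiction.

So $G$ is a blow-up of a fixed pattern $H$, with the twin classes as parts. Let $J$ index the large parts. Since the rows of $H_0$ are distinct, $H_0$ is a subpattern of $H_J$. If $H_0$ has order at least $4$, Lemma~\ref{transfer} shows that $G$ induces $(m,f)$. Hence $H_J$ has rank $2$.

Suppose that two large classes $U,U'$ have the same row in $H_J$. Some vertex $v$ outside the large classes is joined to exactly one of them, say $U$. The sets consisting of $v$, of $j$ vertices of $U$ and of $L_m-j$ vertices of $U'$ then form an $L_m$-switch. So the rows of $H_J$ are distinct. Lemmas~\ref{rank}(b) and~\ref{paths} now give $|J|=3$. Thus $G$ is $C$-simple for a fixed $C$, a contradiction.

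\medskip\noindent\textbf{Case 2: Every occurring pattern has rank at most $1$.}

Now the base is $H_i$ for some $i\in\{1,2,3\}$. If $i=2$, we replace $G$ by its complement and $f$, $e$, $a$ by $M-f$, $\binom n2-e$, $b$. Thus for $i\le2$ we work with the pattern $H_1$ and with $f=\binom a2+j_i$. We drop the index $i$ from $\alpha_i,g_i,\omega_i,\rho_i$, and write $\alpha',g',\omega',\rho'$ for the limits of the corresponding quantities for $(n,e)$. Note that $\alpha,1-\alpha\ge\eta/2$.

For disjoint $X,Y\subseteq V(G)$, let $D$ be the graph of those pairs in $X\cup Y$ on which $G$ differs from the blow-up of the base with parts $X,Y$.

\begin{claim}\label{c1}
There is a partition $V(G)=X\cup Y\cup S$ such that $S$ is bounded and $D$ contains no $K_{r,r}$, for some fixed $r$.
\end{claim}
\begin{proof}
By Lemma~\ref{rank}(b) there is a fixed $N$ such that $G$ contains no $H[N]$ with $H$ of order at most $4$ having three distinct rows. Take a blow-up of the base with parts $X_0,Y_0$ of size $3N$, and classify the other vertices by their neighborhoods in $X_0\cup Y_0$. Put $X_0$, $Y_0$ and the bounded classes into $S$.

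Let $Z$ be a large class. It contains a homogeneous $N$-set. If $Z$ had $N$ neighbors and $N$ non-neighbors in $X_0$, these two sets and suitable $N$-subsets of $Y_0$ and $Z$ would give three distinct rows. The same holds for $Y_0$. So $Z$ is joined uniformly to $X_0$ and to $Y_0$, with fewer than $N$ exceptions in each. Ignoring the exceptions, its row must be that of $X_0$ or that of $Y_0$. Put $Z$ into $X$ or $Y$ accordingly.

If $D$ contains a large complete bipartite graph, there are homogeneous $N$-sets $Z_1,Z_2$, each inside one class, that are completely joined in $D$. Say $Z_1\subseteq X$. Add $N$ vertices from each of $X_0,Y_0$ that are exceptions for neither class. The row of $Z_1$ differs from that of $X_0$ in the column of $Z_2$, and from that of $Y_0$ in a column of the base. This gives three distinct rows, a contradiction.
\end{proof}

By the K\H{o}v\'ari--S\'os--Tur\'an theorem, $D$ has $o(n^2)$ edges. Hence $|X|/n\to\alpha'$, where for $i=3$ we let $X$ be the smaller part. In particular both parts are large.

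\begin{claim}\label{c2}
There is a fixed $\Delta$ such that every vertex has, in each of $X$ and $Y$, at most $\Delta$ neighbors or at most $\Delta$ non-neighbors.
\end{claim}
\begin{proof}
Otherwise some vertex $v$ splits a part into a large set of neighbors and a large set of non-neighbors. As $D$ is $K_{r,r}$-free, we can select $m$ vertices from each of these sets, and $m$ vertices from the other part that are all joined or all not joined to $v$, with no edge of $D$ among the selected vertices. We build an $m$-set from $v$ and selected vertices.

If $i=3$, take $c$ vertices from the part that is not split. Varying the number of neighbors of $v$ gives all sizes from $c(m-c)$ to $c(m-c)+m-1-2c$, and these include $f$.

Let $i\le2$. If $v$ splits $Y$, take $j_i$ neighbors of $v$ in $Y$. Add $a-1$ vertices of $X$ if they are joined to $v$, and $a$ vertices of $X$ otherwise, and fill up with non-neighbors in $Y$. This is possible since $j_i<m-a$. If $v$ splits $X$ and is not joined to $Y$, take $a$ vertices of $X$, exactly $j_i$ of them adjacent to $v$, and fill up from $Y$. If $v$ splits $X$ and is joined to $Y$, then using $x$ vertices of $X$ gives all sizes from $\binom x2+m-1-x$ to $\binom x2+m-1$. These intervals cover $[m-1,M]$. In each case $G$ induces $(m,f)$.
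\end{proof}

So every vertex has one of four \emph{types}, recording to which of $X,Y$ it is almost completely joined. Two of the types are the rows of the base. Redefine $X$ and $Y$ to be the sets of vertices of these two types, and let $S$ be the rest. As $D$ was $K_{r,r}$-free, only boundedly many vertices move. Now $S$ is bounded and $D$ has bounded degree.

The \emph{excess} of a vertex set is the number of its $D$-edges that are edges of $G$, minus the number that are not. Consider an $N$-set with $x$ vertices in $X$, $y$ vertices in $Y$, and the rest in $S$. Up to a bounded error, its number of edges is the sum of three terms:
\begin{itemize}
\item $\binom x2$ if $i\le2$, and $x(N-x)$ if $i=3$;
\item for each of its vertices in $S$, depending on the type, $y$ or $x+y$ if $i\le2$, and $y$ or $-x$ if $i=3$;
\item its excess.
\end{itemize}
Give a vertex of $S$ the \emph{sign} $-1$ if it contributes $-x$, and $+1$ otherwise. Consecutive values of the first term differ by about $x$ if $i\le2$, and by about $y-x$ if $i=3$. Let $s$ be the sum of all signs, and let $\tau$ be the limit of the excess of $V(G)$ divided by $n$. Taking $N=n$, we get
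\begin{equation}\label{phase}
\rho'\equiv s\omega'+\tau\pmod{g'}.
\end{equation}

A \emph{piece} is a connected induced subgraph of $D$ on at most $K+1$ vertices, with the vertices labeled by their parts. It is \emph{frequent} if its number of copies is large. Deleting boundedly many vertices from $D$, we obtain a graph $D_0$ in which all pieces are frequent and whose vertices are joined to $S$ exactly as the types in $S$ prescribe. Since degrees are bounded, any $m$ frequent pieces have disjoint, mutually non-adjacent copies in $D_0$.

For $Z\in\{X,Y\}$, let $\kappa_Z$ be the largest ratio of edges to vertices in a frequent piece inside $Z$ with at most $K$ vertices. Then $\kappa_Z=0$ or $\kappa_Z\ge\frac12$. Let $d\in\{0,\dots,K\}$ be maximal such that an induced star with its center in one part and $d$ leaves in the other is frequent. Put
\[
(w^-,w^+)=\begin{cases}\big(\kappa_X\alpha,\ \kappa_Y(1-\alpha)\big)&\text{if }i\le2,\\[2pt]
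\big(\min\{d\alpha,1-\alpha\},\ \kappa_X\alpha+\kappa_Y(1-\alpha)\big)&\text{if }i=3.\end{cases}
\]

\begin{claim}\label{c3}
Let $s'$ be the sum of the signs of at most $2K$ vertices of $S$. No number in the interval $[-w^-+\gamma/2,\ w^+-\gamma/2]$ is congruent to $\rho-s'\omega$ modulo $g$. This remains true with $w^+$ replaced by $\min\{\alpha,1-\alpha\}$ if $i\le2$ and $d\ge1$, and by $\kappa_X(1-\alpha)$ if $i=3$.
\end{claim}
\begin{proof}
Let $\tau^*$ be such a number. Take the given vertices of $S$ and complete them to an $m$-set inside $D_0$. The error in the count above is then $O_K(1)$. By the congruence, for a suitable $x=\alpha m+O_K(1)$ the set has exactly $f$ edges provided that its excess equals a certain integer $\tau^*m+O_K(1)$. We show that this excess can be attained with the prescribed $x$ and $y$.

Using copies of a densest piece, fewer than $K^2$ single edges, and single vertices, we can choose $z$ vertices of $Z$ spanning any number of $D$-edges from $0$ to $\kappa_Zz-O_K(1)$. These edges count negatively if $i\le2$ and $Z=X$, and positively otherwise. If $i\le2$ and $d\ge1$, single edges between the parts give any excess from $0$ to $\min\{x,y\}$. If $i=3$, the count is symmetric in the parts, so the $x$ vertices may be taken from either one. This gives the last assertion. Taking them from the part that contains the centers of the stars, we obtain from stars and their substars any excess from $-\min\{dx,y\}$ to $0$. Thus $G$ induces $(m,f)$, a contradiction.
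\end{proof}

By (F2) we have $\eta\le\rho\le g-\eta$, and for $i\le2$ admissibility gives $\rho\le1-\alpha-\eta$. Applying Claim~\ref{c3} with $s'=0$ to the numbers $\rho$ and $\rho-g$, we obtain
\[
\kappa_X,\kappa_Y<1-\tfrac1K,\qquad d=0\ \text{ if }i\le2,\qquad w^-=d\alpha<g\ \text{ and so }\ d<K\ \text{ if }i=3.
\]
Consequently the components of $D_0[Z]$ are trees on fewer than $K$ vertices, and $e(D_0[Z])\le\kappa_Z|Z|$.

If $D_0$ has no edges, then $D$ has boundedly many edges and $G$ is $C$-simple for a fixed $C$. So $D_0$ has an edge, and hence $w^-+w^+\ge\eta/4$. By (F3) and Claim~\ref{c3}, the set $S$ does not contain $K$ vertices of the same sign. Thus $|S|\le2K$.

\medskip\noindent\textbf{Case 2.1: The target was chosen as in (I).}
We first show that $\tau$ lies in the interval obtained from $[-w^-,w^+]$ by replacing $\alpha$ with $\alpha'$. This follows from $e(D_0[Z])\le\kappa_Z|Z|$, except for the bound $\tau\ge-d\alpha'$ when $i=3$. Since $(m,f)$ is not borderline, for $i=3$ there are two possibilities.

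If $\rho\le\frac12(1-\alpha)-\eta$, then Claim~\ref{c3} gives $\kappa_X=\kappa_Y=0$. All stars in $D_0$ are then induced, so all degrees are at most $d$, and the bound follows.

If $\rho\ge1-4\alpha+\eta$, then $\rho-g\ge-2\alpha+\eta$, and Claim~\ref{c3} gives $d\le1$. We may assume $d=1$. Any two $D_0$-neighbors of a vertex in the opposite part are then adjacent in $D_0$. As the parts contain no triangles of $D_0$, the edges of $D_0$ between the parts form vertex-disjoint paths and even cycles. Vertices at distance two along them are joined by a $D$-edge that counts positively. So such a path has excess at least $-1$, a $4$-cycle at least $-2$, and a longer cycle at least $0$. The total excess is therefore at least $-|X|$, as required.

By~\eqref{phase}, $\rho'=s\omega'+\tau+ug'$ for an integer $u=O_K(1)$. The numbers $\alpha',g',\omega',\rho'$ are within $O_K(\delta_0)$ of $\alpha,g,\omega,\rho$. Hence $\tau^*=\rho-s\omega-ug$ is within $O_K(\delta_0)$ of $[-w^-,w^+]$. By (F4) it has distance at least $\gamma$ from both endpoints. As $\delta_0$ is small, $\tau^*\in[-w^-+\gamma,w^+-\gamma]$, which contradicts Claim~\ref{c3}.

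\medskip\noindent\textbf{Case 2.2: The target was chosen as in (II).}
Let $i=1$. Since $\rho\le\frac12(1-\alpha)-\eta$, Claim~\ref{c3} gives $\kappa_Y=0$, so $-(1-\frac1K)g'\le\tau\le0$. Also $\omega_1(p_0)=(K^3-1)g_1(p_0)$, so $s\omega'$ is within $O_K(\delta_0)$ of a multiple of $g'$. By~\eqref{phase}, $\rho'$ is within $O_K(\delta_0)$ of the arc $[g'/K,g']$ of $\R/g'\Z$. This contradicts $\rho'=\frac{g'}{2K}+O_K(\delta_0)$.

Let $i=2$. Then $\omega'\le2K^{-6}$ and
\[
-\big(1-\tfrac1K\big)g'\le s\omega'+\tau\le(2K+1)\omega'.
\]
Since $\rho'=\frac1{2K}+O(\delta_0)$, this interval lies strictly between $\rho'-g'$ and $\rho'$, contradicting~\eqref{phase}.

Let $i=3$. Then $\alpha'\le2K^{-6}$. Since $D_0[Y]$ is a forest and $d<K$, each vertex of $X$ has at most $2d<2K$ neighbors in $D_0[Y]$. Hence
\[
-4K\alpha'\le s\omega'+\tau\le1-\tfrac1K+2K\alpha'.
\]
Since $\rho'=1-\frac1{2K}+O(\delta_0)$, this interval again lies strictly between $\rho'-g'$ and $\rho'$. This contradiction completes the proof of Theorem~\ref{main}.\qed

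\section{Proofs of Theorems~\ref{count} and~\ref{border}}\label{sec:other}

\subsection{Proof of Theorem~\ref{count}}

By Lemma~\ref{equi} and symmetry, the proportion of admissible pairs among those with $f/M$ near $\varphi$ is asymptotically $\psi(\varphi)\psi(1-\varphi)$. Splitting the integral at $\frac14$ and $\frac34$, we compute
\[
\int_0^1\psi(\varphi)\psi(1-\varphi)\,d\varphi=\Big(\frac72-2\sqrt3\Big)+\Big(\frac\pi3+\frac52-2\sqrt3\Big)=0.11899\ldots.
\]
Since admissibility is necessary, this gives the upper bound.

For $\varphi\le\frac12$, a borderline pair has $\alpha_1\ge\frac13-o(1)$ and $\alpha_3\le\frac17+o(1)$. So $\varphi$ is within $o(1)$ of $[\frac19,\frac{12}{49}]$, and the second assertion follows from Theorem~\ref{main}. On this interval the proportion of pairs that are admissible and borderline is asymptotically
\[
\frac{3\alpha_1-1}{2\alpha_1}\cdot\Big(\frac1{\alpha_2}-1\Big)\cdot\frac{7g_3-5}{4g_3}.
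\]
The first two factors increase with $\varphi$ and the third decreases. On $[\frac19,0.16]$, $[0.16,0.2]$ and $[0.2,\frac{12}{49}]$ the product is thus at most $0.25\cdot0.092\cdot0.34$, $0.39\cdot0.119\cdot0.235$ and $0.49\cdot0.151\cdot0.14$, respectively. All three numbers are below $0.011$. Including complements, these pairs form a proportion less than $2\cdot0.134\cdot0.011<0.00295$ of all pairs. The lower bound now follows from Theorem~\ref{main}.\qed

\subsection{Construction}

The canonical plus and canonical minus constructions of~\cite{ABCW} either add or remove a sparse set of edges. We do both at once, so that the whole graph loses more edges per vertex than any small subgraph.

\begin{lemma}\label{constr}
Fix $m$ and let $n$ be large. For every $e$ with $0.11\le e/\binom n2\le\frac18$ there is a graph of order $n$ and size $e$ in which every $m$-set spans between $z(m-z)-5z$ and $z(m-z)+\frac{m-z}2$ edges, for some integer $0\le z\le m/2$.
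\end{lemma}
\begin{proof}
Write $e=k(n-k)+j$ with $0\le j<n-2k-1$. Then $0.058n\le k\le0.07n$. If $j\le(n-k)/2$, add a matching with $j$ edges to the larger part of $K_{k,n-k}$.

Otherwise $e=(k+1)(n-k-1)-j'$ with $0<j'<(n-3k)/2<7.13k$. Start from the complete bipartite graph with parts $X,Y$, where $|X|=k+1$, and choose $\lceil j'/9\rceil<0.793k$ disjoint pairs in $Y$. There is a finite bipartite graph of girth greater than $m$ with all degrees $4$ on one side and $5$ on the other~\cite{FLSUW}. Its disjoint copies give an auxiliary bipartite graph $\Gamma$ of girth greater than $m$ between $X$ and the chosen pairs, in which each pair has degree $5$ and each vertex of $X$ has degree at most $4$. For each pair, insert the edge inside it and delete the ten edges to its $\Gamma$-neighbors. This lowers the size by $9$ per pair. Insert at most eight more edges in $Y$, disjoint from each other and from the pairs, to reach size $e$.

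Consider an $m$-set with $x$ vertices in $X$ and $y$ in $Y$. It spans at most $xy+y/2$ edges and at least $xy-5y$ edges. A pair that meets the set and has $w\ge1$ of its $\Gamma$-neighbors in it causes a net loss of at most $2w-1$. Summing over these pairs, $\sum w\le4x$ by the degree bound, and $\sum(w-1)\le x$ because the corresponding subgraph of $\Gamma$ is a forest. So the set also spans at least $xy-5x$ edges. Take $z=\min\{x,y\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{border}}

Consider the admissible pairs with
\[
0.115\le f/M\le0.12,\qquad j_1>\frac{m-a}2,\qquad\frac{m-c}2<j_3<m-7c-6 .
\]
Here $\alpha_1>\frac13$ and $\alpha_3<\frac1{13}$, so by Lemma~\ref{equi} there are $\Omega(m^2)$ of them. Let $m$ and then $n$ be large. We give an $(m,f)$-free graph of every size $e=p\binom n2$.

If $p\le0.11$, take the disjoint union of a clique on $k<n/3$ vertices, a matching with fewer than $k$ edges, and isolated vertices. An $m$-set with $x$ vertices in the clique spans between $\binom x2$ and $\binom x2+\frac{m-x}2$ edges. This is less than $f$ if $x\le a$ and more than $f$ if $x>a$.

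If $0.11\le p\le\frac18$, use Lemma~\ref{constr}. An $m$-set with $z\le c$ spans at most $c(m-c)+\frac{m-c}2<f$ edges. One with $z>c$ spans at least $c(m-c)+m-7c-6>f$ edges.

If $p\ge\frac18$, split the vertices into eight cliques of almost equal order and add further edges arbitrarily. Every $m$-set then spans at least $m^2/16-m/2>f$ edges.\qed

\section{Concluding Remarks}\label{sec:concl}

We have not classified the borderline pairs, and we do not know whether the proportion of $f$ with $\sigma_2(m,f)>0$ converges. By Theorem~\ref{border}, its upper limit is strictly smaller than $\frac\pi3+6-4\sqrt3$, the limiting proportion of admissible pairs. The assumption that $(m,f)$ is not borderline was used only for the inequality $\tau\ge-d\alpha'$ in Case~2.1. A full answer seems to require the best constructions of the kind given in Lemma~\ref{constr}.

The constant $\delta$ in Theorem~\ref{main} comes from a compactness argument. It would be interesting to find the limiting distribution of $\sigma_2(m,f)$ for a random $f$, if there is one.

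Our method does not settle the conjecture of~\cite{ABCW} that $(6,10)$ is the only non-trivial pair for $3$-graphs. For graphs, both the gaps between the sizes of two-part blow-ups and the effect of a sparse perturbation have order $m$, so the conditions on $f$ are inequalities. For $3$-graphs the gaps have order $m^2$, and the conditions become equations.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{local}]
Let $d=k-1\ge3$. On bounded sets we have $F(m\xi)=m^2F_0(\xi)+O(m)$, where $F_0$ depends only on $H$ and maps the simplex onto the range. It suffices to treat $f/M\in\Lambda$, where $\Lambda$ is a compact interval in the interior of the range that avoids the critical value of $F_0$.

Choose a smooth $w\ge0$ with compact support in the open simplex, vanishing near the critical point, such that the image of the measure $w(\xi)\,d\xi$ under $F_0$ has positive density on $\Lambda$. This density $\mathfrak J$ is smooth and compactly supported. With $E(\theta)=\exp(2\pi i\theta)$, put
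\[
S(\theta)=\sum_{z\in\Z^d}w(z/m)E(\theta F(z)),\qquad r(N)=\int_0^1S(\theta)E(-\theta N)\,d\theta .
\]
If $r(2f)>0$, then $f$ is represented. Fix a large integer $Y$ and let $R=Y!$. The major arcs are the points of $\R/\Z$ within $Y/m^2$ of a multiple of $1/R$. Denote their complement by $\mathfrak m$.

\emph{Minor arcs.} Write $\theta=u/s+\beta$ with $\gcd(u,s)=1$, $s\le m$ and $|\beta|\le1/(sm)$. Weyl differencing, Poisson summation and the injectivity of $h\mapsto2Bh$ give
\[
|S(\theta)|^2\ll m^d\sum_{|h|\ll m}\ \prod_{i}\big(1+m\|2\theta(Bh)_i\|\big)^{-2}\ll m^d\Big(\sum_{|t|\ll m}(1+m\|\theta t\|)^{-2}\Big)^d .
\]
If $|t|\le m/4$ and $\|\theta t\|\le1/(4m)$, then $s\mid t$ and $|\beta t|\le1/(4m)$. Taking differences, we see that an arc of length $1/(4m)$ contains $\theta t$ for $O\big(m/(s+sm^2|\beta|)\big)$ integers $|t|\ll m$. Hence $|S(\theta)|^2\ll m^{2d}s^{-d}(1+m^2|\beta|)^{-d}$. On $\mathfrak m$ we have $s>Y$ or $m^2|\beta|>Y$, so
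\begin{equation}\label{minor}
\int_{\mathfrak m}|S(\theta)|^2\,d\theta\ll m^{2d-2}\Big(\sum_{s>Y}s^{1-d}+Y^{1-d}\Big)\ll\frac{m^{2d-2}}Y .
\end{equation}

\emph{Major arcs.} Split $z$ into residue classes modulo $R$ and replace the resulting Riemann sums by integrals. Uniformly in $N$, the major arcs contribute
\[
m^{d-2}\big(\nu(N)\,\mathfrak J_Y(N/m^2)+o(1)\big),\qquad\nu(N)=R^{1-d}\,|\{z\bmod R:\ F(z)\equiv N\bmod R\}|,
\]
to $r(N)$. Here $\mathfrak J_Y$ is the Fourier inversion integral of $\mathfrak J$ truncated to $[-Y,Y]$, which tends to $\mathfrak J$ uniformly as $Y\to\infty$.

The quantity $\nu(N)$ is a product of factors corresponding to the primes $\ell\le Y$. Let $\ell\notin\cP$. A non-degenerate quadratic form in $d\ge3$ variables over $\mathbb F_\ell$ takes every value at $\ell^{d-1}-\ell^{d-2}$ or more non-zero vectors~\cite[Theorems 6.26 and 6.27]{LN}. By~\eqref{square} and Hensel's lemma, the factor at $\ell$ is at least $1-1/\ell$.

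Let $\ell\in\cP$, and let $N=2f=F(z)$ with $z\in\Z_\ell^d$. Fix a large integer $A$. If $\ell^A$ divides $\nabla F(z)$, the identity
\[
4\det B\cdot(F(z)-F^*)=\nabla F(z)^T\operatorname{adj}(B)\,\nabla F(z)
\]
confines $4N\det B$ to one residue class modulo $\ell^{2A}$. We discard these $O(4^{-A}m^2)$ values of $f$. Otherwise some partial derivative is not divisible by $\ell^A$. By Hensel's lemma, any choice of the other coordinates congruent to those of $z$ modulo $\ell^{2A}$ extends to a solution. So the factor at $\ell$ is at least $\ell^{-2Ad}$.

By Mertens' theorem, $\nu(2f)\gg_A1/\log Y$ for the remaining locally represented $f$. If such an $f$ has $r(2f)=0$, the integral over $\mathfrak m$ has absolute value $\gg_Am^{d-2}/\log Y$. By~\eqref{minor} and Bessel's inequality, this happens for $O_A(m^2(\log Y)^2/Y)$ values of $f$. Letting $m$, then $Y$, and then $A$ tend to infinity proves the lemma.
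\end{proof}

\end{document}
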